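\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pac}{\mathscr A}
\newcommand{\U}{\mathscr U}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Prescribed arc graphs via splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kopreski's theorem that prescribed arc graphs
$\pac(\Sigma,\Gamma)$ are connected, have infinite diameter and, outside
of sporadic cases, are Gromov hyperbolic exactly when $\Gamma$ is not
bipartite. The main step is that a unicorn arc and a third arc split the
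surface into two connected pieces, and that the slim triangle condition
holds as soon as one piece contains an edge of $\Gamma$. The same
splitting handles every sporadic case but the four-holed sphere, where a
tree appears instead. A single hyperbolicity constant works throughout.
\end{abstract}

\maketitle

\section{Introduction, definitions and results}

Let $\Sigma$ be a compact, connected, orientable surface with boundary.
Its \textit{arc graph} has a vertex for each isotopy class of essential
simple arcs, and an edge for each pair of classes that can be realized
disjointly. Kopreski \cite{K1} studied the subgraphs obtained by
specifying which boundary components an arc may join.

\begin{definition}
Let $\Gamma$ be a graph, possibly with loops, on the vertex set
$\pi_0(\partial\Sigma)$. An essential simple arc is \textit{allowed} if
the boundary components containing its ends span an edge of $\Gamma$. The
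\textit{prescribed arc graph} $\pac(\Sigma,\Gamma)$ is the full subgraph
of the arc graph on the allowed arcs. We write $d$ for its path metric.
\end{definition}

Write $\Sigma_g^b$ for the surface of genus $g$ with $b$ boundary
components. \emph{Throughout, $\chi(\Sigma)\le-1$, $\Sigma\ne\Sigma_0^3$,
and $\Gamma$ has an edge}; in the remaining cases $\pac(\Sigma,\Gamma)$ is
finite. We give new proofs of the three main theorems of \cite{K1}.

\begin{thm}\label{thm:conn}
The graph $\pac(\Sigma,\Gamma)$ is connected and of infinite diameter.
\end{thm}

\begin{thm}\label{thm:main}
There is a universal constant $\delta$ such that $\pac(\Sigma,\Gamma)$ is
$\delta$-hyperbolic whenever
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ is not bipartite, or
\item $\Sigma=\Sigma_0^{n+1}$ and $\Gamma$ is the $n$-pointed star
$K_{1,n}$, or
\item $\Sigma=\Sigma_1^2$ or $\Sigma=\Sigma_0^4$.
\end{enumerate}
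In every other case $\Z^2$ embeds quasi-isometrically in
$\pac(\Sigma,\Gamma)$, which is therefore not hyperbolic.
\end{thm}

\begin{rmk}
The surface $\Sigma_0^4$ is missing from the exceptions in
\cite[Theorem~1.2]{K1}, although Section~5 and Theorem~1.3 of that paper
count it as hyperbolic. It has to be included: if $\Gamma$ has just one
edge, not a loop, then $\pac(\Sigma_0^4,\Gamma)$ is a tree
(Lemma~\ref{lem:four}).
\end{rmk}

Section~\ref{sec:conn} proves connectedness by bounding distance in terms
of intersection number. Section~\ref{sec:hyp} contains the splitting
argument and treats case (i). Section~\ref{sec:nonhyp} proves infinite
diameter and non-hyperbolicity, and Section~\ref{sec:sporadic} treats
cases (ii) and (iii). The classification can also be phrased in terms of
subsurfaces.

\begin{definition}
A connected subsurface $W\subset\Sigma$ is \textit{essential} if it is
$\pi_1$-injective and is neither a disk nor a peripheral annulus. It is a
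\textit{witness} if in addition no allowed arc can be isotoped off it.
\end{definition}

\begin{thm}\label{thm:witness}
The graph $\pac(\Sigma,\Gamma)$ fails to be hyperbolic exactly when there
are two disjoint, non-isotopic witnesses, neither homeomorphic to
$\Sigma_0^3$.
\end{thm}

\subsection{Motivation and earlier work}

Masur and Schleimer \cite{MS} proved that the arc graph is hyperbolic, and
Hensel, Przytycki and Webb \cite{HPW} found a short proof using unicorn
arcs. Graphs of arcs with restricted endpoints arose in the study of
surfaces of infinite type, notably in Bavard's work on the ray graph
\cite{Bav} and in \cite{AFP,DFV,FGM,BV}; see \cite{ABV} for a recent use.
The papers \cite{DFV,FGM} apply unicorns to arcs with distinct endpoints
in a given set. Aramayona, de Pool and Fern\'andez \cite{APF} treat
connected loop-free graphs $\Gamma$ containing a triangle, with a constant
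depending on $\Gamma$.

The general classification is due to Kopreski \cite{K1}. His proof begins
with a case analysis giving $d(a,b)\le i(a,b)+1$. It then uses an
auxiliary graph when $\Gamma$ has a loop, two parity arguments when
$\Gamma$ has an odd cycle, and separate quasi-isometries for the sporadic
cases. Given connectedness, Theorem~\ref{thm:witness} also follows from
his later work \cite{K2}, through the theory of hierarchically hyperbolic
spaces.

From \cite{K1} we keep the plan of guessing geodesics with unicorns of the
type of a single edge of $\Gamma$, though we use none of its results.
Lemmas~\ref{lem:unicorn} and~\ref{lem:loop} are arguments of \cite{HPW},
and Section~\ref{sec:nonhyp} is the disjoint holes principle of \cite{MS},
applied as in \cite{K1}. Three things shorten the proof. We need only a
crude distance bound, with one of the two arcs of a fixed type
(Lemma~\ref{lem:dist}). One surgery verifies the first condition of the
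hyperbolicity criterion for every $\Gamma$ (Lemma~\ref{lem:local}). Most
importantly, the two-coloring of an odd cycle in \cite[\S3.2]{K1} is
replaced by a splitting of the whole surface (Lemma~\ref{lem:split}),
which also disposes of the star and of $\Sigma_1^2$ in a few lines.

\subsection{Marked points}

Collapsing each boundary component of $\Sigma$ gives a closed surface $S$
with a set $P=V(\Gamma)$ of marked points. We work in $S$ except when
discussing witnesses. An arc now meets $P$ exactly in its endpoints, and
is a \textit{loop} if these agree. The inessential arcs are the loops that
bound a disk with no marked point in its interior. Intersections outside
$P$ are \textit{crossings}, $i(a,b)$ is the least number of crossings
between representatives of $a$ and $b$, and arcs without crossings are
called \textit{disjoint}.

Given finitely many classes of arcs, we represent them by geodesics of a
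complete finite-area hyperbolic metric on $S\setminus P$, taking parallel
copies of repeated classes and perturbing away triple points. They are
then pairwise in minimal position. We write $a[s,t]$ for a segment of $a$
and $*$ for concatenation. An arc made by surgery shares segments with
other arcs, and we push it off them without comment. A shared segment
ending at a marked point costs no crossing, and any other costs at most
one.

\subsection{A base edge}\label{sec:base}

Fix an edge $e$ of $\Gamma$ with endpoints $p,q$, \emph{choosing a loop if
$\Gamma$ has one}. Thus either $p=q$, or no allowed arc is a loop. An
\textit{$e$-arc} is an essential arc with endpoints $p$ and $q$.

If an arc $\tau$ joins $p$ to a marked point $r\ne p$, its \textit{lasso}
$\hat\tau$ is the loop at $p$ that runs alongside $\tau$, around $r$, and
back. It is essential because $\chi(\Sigma)<0$, and
$i(\hat\tau,w)\le 2i(\tau,w)+2$ for every arc $w$.

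For each allowed arc $u$ we fix an $e$-arc $\bar u$ such that
\[
i(u,\bar u)=0\ \text{ if } p\ne q,\qquad
i(u,\bar u)\le2\ \text{ if } p=q.
\]
This is possible if $p\neq q$ because $u$ does not separate $S$. If $p=q$
and $u$ is not itself an $e$-arc, then $u$ has an endpoint $r\ne p$, and
we take the lasso of an arc from $p$ to $r$ disjoint from $u$.

\section{Connectedness of $\pac(\Sigma,\Gamma)$}\label{sec:conn}

\begin{definition}
A \textit{unicorn} of essential arcs $a,b$ is a simple arc $\alpha*\beta$,
where $\alpha\subset a$ and $\beta\subset b$ are segments joining a marked
point to a common crossing, the \textit{corner}. For $e$-arcs $a,b$, let
$\U(a,b)$ be the full subgraph of $\pac(\Sigma,\Gamma)$ spanned by $a$,
$b$ and those of their unicorns that are $e$-arcs.
\end{definition}

Unicorns are essential, since arcs in minimal position bound no
half-bigon.

\begin{lem}\label{lem:unicorn}
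Let $a$ be an $e$-arc and $b$ an allowed arc with an endpoint in
$\{p,q\}$. Then $d(a,b)\le i(a,b)+1$. If $b$ is an $e$-arc, then $\U(a,b)$
is connected.
\end{lem}

\begin{proof}
Up to exchanging the names of $p$ and $q$, consider a unicorn
$x=\alpha*\beta$ with $\alpha\subset a$ starting at $p$ and
$\beta\subset b$ ending at $q$. We allow $x=a$ with $\beta=\{q\}$. Extend
$\beta$ along $b$ until it crosses $\alpha$, and shorten $\alpha$ to this
crossing. The result is a unicorn from $p$ to $q$ that is disjoint from
$x$. If the extension never crosses $\alpha$, then $b$ itself is disjoint
from $x$. The corner moves monotonically along $b$, so repeating this step
leads from $x$ to $b$ in at most $i(a,b)+1$ steps.
\end{proof}

\subsection{A bound on distance}

\begin{lem}\label{lem:dist}
If $x$ is an $e$-arc and $z$ is allowed, then $d(x,z)\le 2i(x,z)+3$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:unicorn} we may assume that $z$ has no endpoint in
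$\{p,q\}$, and that $k=i(x,z)>0$. Let $N$ be a thin regular neighborhood
of $z$ in $S$, so that $x$ crosses $\partial N$ exactly $2k$ times. Follow
$x$ from $p$ to its first point on $\partial N$, and continue as follows.
\begin{itemize}
\item If $p\ne q$, then $N$ is a disk. Follow $\partial N$ to the last
point of $x$ on it, and then follow $x$ to $q$.
\item If $p=q$, go once around this component of $\partial N$ and return
to $p$ the way we came.
\end{itemize}
This gives an arc $x'$ from $p$ to $q$, disjoint from $z$, with
$i(x,x')\le 2k$. If $x'$ is essential, Lemma~\ref{lem:unicorn} gives
$d(x,z)\le 2k+2$.

Otherwise $p=q$, and a component of $\partial N$ bounds a disk outside $N$
whose only marked point is $p$. As $\Sigma\ne\Sigma_0^3$, the arc $z$ must
be a loop, based at $r$ say, and it bounds a disk $M$ whose only interior
marked point is $p$. Let $F$ be the closure of $S\setminus M$. Call a
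proper arc in $F$ \textit{trivial} if it cuts off a disk with no interior
marked point. Since $z$ is essential and $\Sigma\ne\Sigma_0^3$, there is a
non-trivial arc $\sigma\subset F$ with both ends on $z$. We may take
$\sigma$ disjoint from $x$: use a parallel copy of a non-trivial component
of $x\cap F$ if there is one, and otherwise push $\sigma$ off the disks
that these components cut off.

Replace the segment of $z\setminus\{r\}$ between the ends of $\sigma$ by
$\sigma$, and push into $F$. We obtain a loop $z'$ at $r$, disjoint from
$z$, with $i(x,z')\le k$. Being non-trivial in $F$, it is essential and
not parallel to $z$, so it does not bound a disk whose only interior
marked point is $p$. The first paragraph therefore applies to $z'$, and
$d(x,z)\le d(x,z')+1\le 2k+3$.
\end{proof}

In particular $\pac(\Sigma,\Gamma)$ is connected, and $d(u,\bar u)\le7$
for every allowed arc $u$.

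\section{Pairs $(\Sigma,\Gamma)$ with $\pac(\Sigma,\Gamma)$ hyperbolic}
\label{sec:hyp}

We use the criterion of Masur and Schleimer \cite{MS} in the form given by
Bowditch \cite[Proposition~3.1]{Bow}.

\begin{thm}[Guessing geodesics]\label{thm:gg}
For each $h\ge0$ there is $\delta\ge0$ with the following property. Let
$G$ be a connected graph with, for all vertices $u,v$, a connected
subgraph $L(u,v)$ containing $u$ and $v$. Suppose that for all vertices
$u,v,w$,
\begin{enumerate}[label=(\Roman*)]
\item $L(u,v)$ has diameter at most $h$ in $G$ if $d(u,v)\le1$, and
\item $L(u,v)$ lies in the $h$-neighborhood of $L(u,w)\cup L(w,v)$.
\end{enumerate}
Then $G$ is $\delta$-hyperbolic.
\end{thm}

Fix a geodesic $[u,\bar u]$ for each allowed arc $u$, and put
\[
L(u,v)=[u,\bar u]\cup\U(\bar u,\bar v)\cup[v,\bar v].
\]
These subgraphs are connected by Lemma~\ref{lem:unicorn}. They satisfy (I)
whatever $\Gamma$ is:

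\begin{lem}\label{lem:local}
If $u,v$ are disjoint allowed arcs, then every vertex $x$ of
$\U(\bar u,\bar v)$ is within distance $30$ of $u$ or $v$.
\end{lem}

\begin{proof}
We may assume that $x=\alpha*\beta$ is a unicorn, with
$\alpha\subset\bar u$ and $\beta\subset\bar v$. If $v$ does not cross
$\alpha$, then $i(x,v)\le i(\bar v,v)\le2$ and $d(x,v)\le7$. Otherwise let
$s$ and $t$ be the first and last crossings of $v$ with $\alpha$, in the
order along $v$.

If $p\ne q$, let $z$ be obtained from $v$ by replacing $v[s,t]$ with
$\alpha[s,t]$. It is a simple arc with the same two endpoints as $v$,
hence allowed. It is disjoint from $u$, because $v$ and $\bar u$ are.
Since $v$ is disjoint from $\beta$, it meets $x$ only along $\alpha[s,t]$,
so $i(x,z)\le1$. By Lemma~\ref{lem:dist}, $d(x,u)\le 5+1$.

If $p=q$, let $\tau$ be the unicorn that follows $v$ to $s$ and then
$\alpha$ to $p$. It crosses $x$ only where $v$ crosses $\beta$, and it
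crosses $u$ only where $\alpha$ does, so at most twice in each case. Put
$z=\tau$ if $\tau$ is a loop, and $z=\hat\tau$ if not. Then $z$ is an
$e$-arc crossing each of $x$ and $u$ at most six times, and
Lemma~\ref{lem:dist} gives $d(x,u)\le15+15$.
\end{proof}

Condition (II) clearly follows from the statement
\begin{equation}\label{eq:slim}\tag{$\star$}
d\bigl(x,\ \U(a,c)\cup\U(c,b)\bigr)\le6
\quad\text{for all $e$-arcs $a,b,c$ and vertices $x\in\U(a,b)$.}
\end{equation}
Taking $h=62$ in Theorem~\ref{thm:gg}, we obtain a universal constant
$\delta$ for which the following holds.

\begin{prop}\label{prop:crit}
If \eqref{eq:slim} holds, then $\pac(\Sigma,\Gamma)$ is
$\delta$-hyperbolic. The same is true if each $\U(a,b)$ is replaced by a
connected subgraph containing $a$ and $b$. \qed
\end{prop}

In checking \eqref{eq:slim} we may assume that $x$ is a unicorn of $a$ and
$b$.

\subsection{$\Gamma$ has a loop}

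\begin{lem}\label{lem:loop}
If $p=q$, then \eqref{eq:slim} holds.
\end{lem}

\begin{proof}
If $c$ is disjoint from $x=\alpha*\beta$ we are done. Otherwise follow $c$
until it first crosses $x$, and return to $p$ along whichever of
$\alpha,\beta$ it has hit. This is a vertex of $\U(a,c)$ or $\U(c,b)$
disjoint from $x$.
\end{proof}

\subsection{$\Gamma$ has no loop}

Now $p\ne q$. A \textit{splitting} is a decomposition $S=U\cup V$ into two
compact connected subsurfaces, the \textit{sides}, with $p\in U$ and
$q\in V$, such that $U\cap V=\partial U=\partial V$ avoids $P$.

\begin{lem}\label{lem:split}
Let $a,b,c$ be $e$-arcs and $x\in\U(a,b)$ a unicorn. There are a splitting
$S=U\cup V$ and arcs $y,y'\in\U(a,c)\cup\U(c,b)$ such that
\begin{enumerate}[label=(\roman*)]
\item each of $x,y,y'$ crosses $\partial U$ exactly once;
\item $x$ does not cross $y$ in $U$, and does not cross $y'$ in $V$.
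\end{enumerate}
\end{lem}

\begin{proof}
Orient all arcs from $p$ to $q$. Exchanging $a$ and $b$ if necessary,
write $x=\alpha*\beta$ with $p\in\alpha\subset a$ and
$q\in\beta\subset b$. In the order along $c$, let $s$ be the last point on
$\alpha$, let $t$ be the first point on $\beta$, and let $s'$ be the last
point on $\alpha$ before $t$. (Possibly $s=p$, $s'=p$ or $t=q$.) Put
\[
y=a[p,s]*c[s,q],\qquad y'=c[p,t]*b[t,q],\qquad A=\alpha\cup c[p,s'].
\]
Then $y\in\U(a,c)$ and $y'\in\U(c,b)$. Since $s'$ comes before $t$ and no
later than $s$, each of $x,y,y'$ meets the connected graph $A$ in an
initial segment:
\[
x\cap A=\alpha,\qquad y\cap A=a[p,s],\qquad y'\cap A=c[p,s'].
\]
Hence each also meets a thin regular neighborhood $N$ of $A$ in an initial
segment. Let $V$ be the closure of the component of $S\setminus N$
containing $q$, and let $U$ be the union of $N$ with the other components.
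This is a splitting. Once $x$, $y$ or $y'$ leaves $N$ it runs to $q$
without returning, and so stays in $V$. This proves (i).

For (ii), the arcs $x\cap U=x\cap N$ and $y\cap U=y\cap N$ meet only in
their common initial segment $a[p,s]$. The arcs $x\cap V\subset\beta$ and
$y'\cap V\subset c[s',t]*b[t,q]$ meet only in their common terminal
segment $b[t,q]$.
\end{proof}

\begin{lem}\label{lem:side}
In Lemma~\ref{lem:split}, suppose that some side contains both endpoints
of an edge of $\Gamma$, or is a disk with just one marked point. Then
$d(x,\{y,y'\})\le6$.
\end{lem}

\begin{proof}
The conclusions of Lemma~\ref{lem:split} are symmetric under exchanging
$(U,p,y)$ with $(V,q,y')$, so in each case we may choose the side.

Suppose that $U$ contains both endpoints of an edge. Cutting $U$ along the
slit $x\cap U$ leaves a connected surface, in which $y\cap U$ is a single
proper arc. So these endpoints are joined by an arc $z\subset U$ that is
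disjoint from $x$ and crosses $y$ at most once. As $z$ is allowed,
Lemma~\ref{lem:dist} gives $d(x,y)\le1+5$.

Suppose that $V$ is a disk whose only marked point is $q$. Then $x\cap V$
and $y\cap V$ are isotopic to radii, relative to their endpoints. Since
$x$ and $y$ do not cross in $U$, we get $d(x,y)\le1$.
\end{proof}

\begin{thm}\label{thm:nonbip}
If $\Gamma$ is not bipartite, then $\pac(\Sigma,\Gamma)$ is
$\delta$-hyperbolic.
\end{thm}

\begin{proof}
If $\Gamma$ has a loop, \eqref{eq:slim} is Lemma~\ref{lem:loop}.
Otherwise, as $\Gamma$ is not bipartite, every splitting has an edge with
both endpoints on one side, and \eqref{eq:slim} follows from
Lemmas~\ref{lem:split} and~\ref{lem:side}. Now apply
Proposition~\ref{prop:crit}.
\end{proof}

\section{Pairs $(\Sigma,\Gamma)$ with $\pac(\Sigma,\Gamma)$ not
hyperbolic}\label{sec:nonhyp}

\subsection{Subsurface projection}

We recall two facts due to Masur and Minsky. Let $W\subset\Sigma$ be an
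essential subsurface other than a pair of pants, and let $\mathscr C(W)$
be its curve graph, with the usual modifications for annuli, $\Sigma_1^1$
and $\Sigma_0^4$. An arc or curve $a$ that \textit{cuts} $W$, meaning that
it cannot be isotoped off $W$, has a non-empty projection
$\pi_W(a)\subset\mathscr C(W)$. The quantity
$d_W(a,b)=\diam(\pi_W(a)\cup\pi_W(b))$ satisfies the triangle inequality
and is invariant under homeomorphisms preserving $W$. Below, $\lesssim$
denotes inequality up to multiplicative and additive constants independent
of the exponents $m,n$.
\begin{enumerate}[label=(P\arabic*)]
\item There is $C$ such that $d_W(a,b)\le C$ whenever $a$ and $b$ are
disjoint and cut $W$ \cite[\S\S2.3--2.4]{MM2}.
\item Let $f$ be supported in $W$ and be pseudo-Anosov there, or the Dehn
twist if $W$ is an annulus. Then $|n|\lesssim d_W(a,f^na)$ for each $a$
cutting $W$. See \cite[Proposition~4.6]{MM1} and \cite[\S2.4]{MM2}; when
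$\mathscr C(W)$ is the Farey graph this is classical.
\end{enumerate}
Choose such a map $f_W$ that preserves each component of $\partial\Sigma$.
It acts on $\pac(\Sigma,\Gamma)$ by an isometry. If $W$ is a witness, then
every vertex of a path in $\pac(\Sigma,\Gamma)$ cuts $W$. So for allowed
arcs $a,b$ we have
\begin{equation}\label{eq:proj}
d_W(a,b)\le C\,(d(a,b)+1)\qquad\text{and}\qquad
|n|\lesssim d(a,f_W^na).
\end{equation}
Taking $W=\Sigma$ shows that the diameter is infinite, which completes the
proof of Theorem~\ref{thm:conn}.

\subsection{Disjoint witnesses}

\begin{lem}\label{lem:witnesses}
Suppose that $\Gamma$ is bipartite, that $\chi(\Sigma)\le-3$, and that
$(\Sigma,\Gamma)$ is not of the form $(\Sigma_0^{n+1},K_{1,n})$. Then
there are two disjoint, non-isotopic witnesses, neither a pair of pants.
\end{lem}

\begin{proof}
Write $P=P_1\sqcup P_2$ so that every edge joins $P_1$ to $P_2$, with
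$|P_1|\le|P_2|$ and $|P_1|$ as large as possible. If $|P_1|\ge2$, let
$\zeta$ be a curve bounding a disk in $S$ whose set of marked points is
$P_1$. If $|P_1|=1$, then $S$ is not a sphere: otherwise $|P|\ge5$, and
since $\Gamma\ne K_{1,n}$ some vertex of $P_2$ is isolated and could be
moved to $P_1$. In this case let $\zeta$ bound a one-holed torus in $S$
whose set of marked points is $P_1$.

In both cases the two sides of $\zeta$ in $\Sigma$ have negative Euler
characteristic, and as the sum is at most $-3$, one side $W$ is not a pair
of pants. Every allowed arc has its ends on opposite sides of $\zeta$.
Hence $W$ and an annulus about $\zeta$, pushed off $W$, are the required
witnesses.
\end{proof}

\begin{prop}\label{prop:flat}
If there are disjoint, non-isotopic witnesses $W_1,W_2$, neither a pair of
pants, then $\Z^2$ embeds quasi-isometrically in $\pac(\Sigma,\Gamma)$.
\end{prop}

\begin{proof}
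Label them so that $W_2$ is an annulus only if $W_1$ is. Then some curve
$g$ disjoint from $W_1$ cuts $W_2$. The maps $f_j=f_{W_j}$ commute, and
$f_1$ preserves both $g$ and $W_2$. Fix an allowed arc $a$ and put
$D(m,n)=d(a,f_1^mf_2^na)$. The triangle inequality gives
$D(m,n)\lesssim|m|+|n|$. Conversely, by (P2) and \eqref{eq:proj},
\begin{gather*}
|n|\lesssim d_{W_2}(g,f_2^na)=d_{W_2}(g,f_1^mf_2^na)\lesssim D(m,n),\\
|m|\lesssim D(m,0)\le D(m,n)+D(0,n)\lesssim D(m,n)+|n|.
\end{gather*}
So the orbit map $(m,n)\mapsto f_1^mf_2^na$ is a quasi-isometric
embedding.
\end{proof}

\section{Sporadic cases}\label{sec:sporadic}

By Theorem~\ref{thm:nonbip} we may assume that $\Gamma$ is bipartite, so
that $p\ne q$. In each remaining case we verify the hypothesis of
Proposition~\ref{prop:crit}.

\subsection{$\Sigma=\Sigma_0^{n+1}$ with $\Gamma$ a star, and
$\Sigma=\Sigma_1^2$}

\begin{lem}\label{lem:star}
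If $(\Sigma,\Gamma)=(\Sigma_0^{n+1},K_{1,n})$ or $\Sigma=\Sigma_1^2$, then
\eqref{eq:slim} holds.
\end{lem}

\begin{proof}
Take $U,V,y,y'$ from Lemma~\ref{lem:split}. Both sides of a splitting of
the sphere are disks. In the first case, then, the side containing the
center of the star either contains an edge or is a disk with one marked
point, and Lemma~\ref{lem:side} applies.

In the second case $S$ is a torus and each side has one marked point. If a
side is a disk, Lemma~\ref{lem:side} applies. Otherwise
$\chi(U)+\chi(V)=0$ forces both sides to be annuli, with common boundary
$\zeta_1\sqcup\zeta_2$. Say that an $e$-arc has \textit{type} $j$ if it
crosses $\zeta_j$ once and misses the other curve. In either annulus, the
arc from the marked point to $\zeta_j$ is unique up to twisting in a
collar of $\zeta_j$, and the arcs to $\zeta_1$ and to $\zeta_2$ can be
taken disjoint. So $e$-arcs of different types are disjoint up to isotopy.
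Both types occur, and each of $x,y$ has a type, so $d(x,y)\le2$.
\end{proof}

\subsection{$\Sigma=\Sigma_0^4$}

Here we meet a copy of the classical Farey tree; see for example
\cite{SW}.

\begin{lem}\label{lem:four}
If $\Sigma=\Sigma_0^4$ and $p\ne q$, then the $e$-arcs span a tree, and
$\pac(\Sigma,\Gamma)$ is $\delta$-hyperbolic.
\end{lem}

\begin{proof}
Identify $S$ with the quotient of the torus $\R^2/2\Z^2$ by $\pm1$, so
that $P$ is the image of $\Z^2$, and $p,q$ are the images of
$(0,0),(1,0)$. In the standard description of arcs by slopes (compare
\cite[\S2.2]{FM}), the $e$-arcs are the images of the segments from the
origin to the primitive vectors $\pm(m,2k)$. Two distinct such arcs lift
to curves on the torus with intersection number $2|mk'-m'k|$. Two of the
intersection points lie over $p$ and $q$, and the others are identified in
pairs. So the arcs are disjoint exactly when $|mk'-m'k|=1$.

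Thus the $e$-arcs span the full subgraph $T$ of the Farey graph on the
reduced fractions $m/k$ with $m$ odd. An embedded cycle in the Farey graph
bounds a union of Farey triangles with all vertices on the cycle, and
every Farey triangle has a vertex with even numerator. Hence $T$ has no
cycles, and by Lemma~\ref{lem:unicorn} it is a tree.

The connected subgraph $\U(a,b)\subset T$ contains the segment of $T$ from
$a$ to $b$. Triangles of such segments are tripods, so the segments
satisfy \eqref{eq:slim}, and Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:witness}]
In cases (i)--(iii) of Theorem~\ref{thm:main}, the graph is
$\delta$-hyperbolic by Theorem~\ref{thm:nonbip},
Proposition~\ref{prop:crit} and Lemmas~\ref{lem:star} and~\ref{lem:four}.
By Proposition~\ref{prop:flat} there is then no pair of witnesses as in
Theorem~\ref{thm:witness}.

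In any other case $\Gamma$ is bipartite, so $\Sigma$ has at least two
boundary components. As $\Sigma$ is none of
$\Sigma_0^3,\Sigma_0^4,\Sigma_1^2$, we have $\chi(\Sigma)\le-3$.
Lemma~\ref{lem:witnesses} supplies the pair of witnesses, and
Proposition~\ref{prop:flat} the embedding of $\Z^2$.
\end{proof}

\end{document}
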